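\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{que*}{Question}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma_g}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\T}{\mathrm T}
\newcommand{\U}{\mathrm U}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
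\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Large Toledo invariant]{The action of the mapping class group on representations with large Toledo invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a closed surface group of genus $g\geq2$ and $G$ a simple Lie group of Hermitian type. The mapping class group is known to act properly on the representations $\G\to G$ whose Toledo invariant attains the Milnor--Wood bound. We prove that properness persists, in an averaged form, down to the fraction $2/(3g-1)$ of this bound. Above this threshold every representation returns to a compact set only under a set of mapping classes of density zero, and its energy tends to infinity along almost every Teichm\"uller geodesic. In particular, representations with bounded orbit satisfy a Milnor--Wood inequality which is independent of the genus. The threshold is sharp in genus two, and sharp up to a factor $8/3$ in every genus.
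\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a closed oriented surface of genus $g\geq 2$. Denote its fundamental group by $\G$, its Teichm\"uller space by $\Tt$ and its mapping class group by $\Mod$. Throughout, $G$ is a connected simple Lie group of Hermitian type with finite center, and $\rep(\G,G)$ is the space of conjugacy classes of reductive homomorphisms $\G\to G$. The group $\Mod$ acts on this space by $\psi\rho=\rho\circ\psi^{-1}$ and preserves the Toledo invariant
\[
\T:\rep(\G,G)\to\mathbb Z .
\]
The Milnor--Wood inequality bounds $|\T|$ by a number $\T_{max}$ proportional to $g-1$. We put
\[
\tau(\rho):=|\T(\rho)|/\T_{max}\in[0,1].
\]

Wienhard \cite{Wienhard} proved that $\Mod$ acts properly on the set $\{\tau=1\}$ of maximal representations into $\Sp(2n,\RR)$, $\SU(n,n)$, $\SO^*(4n)$ and $\mathrm{Spin}(2,n)$. The symplectic case is also due to Labourie \cite{Labourie}, and the result is now known for every $G$ \cite{HS,GW}. These proofs depend on the fact that maximal representations are quasi-isometric embeddings. They do not apply when $\tau<1$, and the conclusion fails there: already for $\mathrm{PSL}(2,\RR)$, each non-maximal component contains a representation fixed by a power of a Dehn twist.

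The purpose of this paper is to show that the Toledo invariant nevertheless controls the action on almost its whole range. Choose $X_0\in\Tt$, write $d$ for the Teichm\"uller distance, and set
\[
\Mod_R:=\{\psi\in\Mod\,|\,d(X_0,\psi X_0)\leq R\}.
\]
By \cite{ABEM}, $\#\Mod_R$ is asymptotic to a positive multiple of $e^{(6g-6)R}$.

\begin{thm}\label{thm:main}
Let $\rho\in\rep(\G,G)$ satisfy
\begin{equation}\label{eq:threshold}
\tau(\rho)>\frac{2}{3g-1}.
\end{equation}
Then the following hold.
\begin{enumerate}
\item For every compact $C\subset\rep(\G,G)$,
\[
\lim_{R\to\infty}\frac{\#\{\psi\in\Mod_R\,|\,\psi\rho\in C\}}{\#\Mod_R}=0 .
\]
\item The energy $E_\rho:\Tt\to\RR$ of equivariant harmonic maps tends to infinity along almost every Teichm\"uller geodesic.
\end{enumerate}
If $G$ is locally isomorphic to $\Sp(2n,\RR)$, $\SU(n,n)$, $\SO^*(4n)$ or $\SO(2,n)$, it suffices that $\tau(\rho)>1/(3g-2)$.
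\end{thm}

For a maximal representation the set in (1) is finite, and $E_\rho$ is proper. Theorem~\ref{thm:main} applies to every point of the components satisfying \eqref{eq:threshold}, with no assumption of discreteness, faithfulness or genericity. The proportion of the range of $\T$ which it leaves out tends to zero with the genus, uniformly in $G$.

\begin{cor}\label{cor:bounded}
If the $\Mod$-orbit of $\rho$ is relatively compact, for instance finite, then $\tau(\rho)\leq 2/(3g-1)$. The same inequality holds on the support of every $\Mod$-invariant probability measure on $\rep(\G,G)$.
\end{cor}

Since $\T_{max}$ is linear in $g-1$, this bounds $|\T(\rho)|$ by a constant depending on $G$ alone. Some threshold is necessary, and ours has the correct order.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item For every $g\geq2$ there are $n$ and $\rho\in\rep(\G,\Sp(2n,\RR))$ with finite orbit and $\tau(\rho)=1/(4g-2)$.
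\item For $g=2$ there is $\rho\in\rep(\G,\PU(4,1))$ with finite orbit and $\tau(\rho)=2/5=2/(3g-1)$.
\end{enumerate}
\end{thm}

Thus \eqref{eq:threshold} is optimal in genus two. For $g\geq3$ we determine the optimal threshold only up to a factor less than $8/3$.

\begin{que*}
For $g\geq 3$, what is the supremum of $\tau(\rho)$ over all $G$ and all $\rho$ with relatively compact orbit?
\end{que*}

\begin{rem}
The number $3g-2$ is the dimension of the universal curve over $\Tt$. The constant in \eqref{eq:threshold} is $2/(n+1)$ for $n=3g-2$, which is the constant in the Milnor--Wood inequality for $n$-dimensional ball quotients \cite{KM17}.
\end{rem}

Finite orbits have been studied by Biswas, Gupta, Mj and Whang in $\mathrm{SL}(2,\CC)$ \cite{BGMW}, and by Landesman and Litt \cite{LL}, who prove that they have finite image in rank less than $\sqrt{g+1}$. In large rank, quantum representations give many finite orbits with infinite image \cite{KS}, and their Toledo invariants were studied by Deroin and March\'e \cite{DM22}. Corollary~\ref{cor:bounded} has no restriction on the rank. Domains of discontinuity beyond the Anosov representations, such as that of \cite{RA}, are open subsets defined by a condition on simple curves, whereas Theorem~\ref{thm:main} concerns entire components.

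The use of the energy to study the action of $\Mod$ goes back to \cite{GoldW,Labourie}. Toledo \cite{Toledo} proved that $E_\rho$ is plurisubharmonic, and Kim, Wan and Zhang \cite{KWZ} that $-1/E_\rho$ is. The kernel of the Levi form was described through Higgs bundles by To\v si\'c \cite{Tosic} and by Collier, Toulisse and Wentworth \cite{CTW}. We rederive the formulas we need from these works. Our proof has two parts. In Section~\ref{sec:energy} we show that if the energy stays bounded in a positive measure set of directions, then the orbit closure contains a representation whose Levi form vanishes at some point. In Section~\ref{sec:upq} we show that such a representation has small Toledo invariant. That semistability of a cotangent bundle yields inequalities of this kind is an idea of Viehweg and Zuo \cite{VZ} and of Koziarz and Maubon \cite{KM10}. The idea of exploiting all deformations of the curve at once is central in \cite{LL}. The examples in Section~\ref{sec:examples} come from the constructions of Atiyah and Kodaira and of Deligne and Mostow.

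\section{The Toledo Invariant and the Energy}\label{sec:energy}

\subsection{The Toledo Invariant}
Let $\Xx$ be the symmetric space of $G$, with an invariant complex structure. For $\rho:\G\to G$, pull back the holomorphic tangent bundle of $\Xx$ by a $\rho$-equivariant map. The resulting bundle descends to the surface, and its degree is $\T(\rho)$. The function $\T$ is locally constant, and by \cite{DT,CO}
\[
|\T|\leq\T_{max}=p_\Xx\rk(\Xx)\,(g-1),
\]
where the integer $p_\Xx$ is the genus of the bounded symmetric domain $\Xx$. Equality holds for a Fuchsian representation composed with the diagonal of a maximal polydisc.

The space $\rep(\G,G)$ is the Hausdorff quotient of $\Hom(\G,G)$ by conjugation \cite{RS}. A non-reductive representation has the same Toledo invariant and energy as its image in this quotient.

\subsection{The Energy}
For $X\in\Tt$ let $E_\rho(X)$ be the infimum of the Dirichlet energies of $\rho$-equivariant maps $\widetilde X\to\Xx$. A harmonic equivariant map exists if and only if $\rho$ is reductive, and it attains the infimum \cite{Corlette}.

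\begin{lemma}\label{lem:energy}
\begin{enumerate}
\item $E_{\psi\rho}(\psi X)=E_\rho(X)$ and $E_\rho(Y)\leq e^{2d(X,Y)}E_\rho(X)$.
\item For fixed $X$, the function $\rho\mapsto E_\rho(X)$ is continuous and proper on $\rep(\G,G)$.
\item $E_\rho$ is smooth, and $-1/(1+E_\rho)$ is plurisubharmonic.
\end{enumerate}
\end{lemma}

Statement (1) is the quasi-invariance of the energy under quasiconformal maps. Statement (2) is standard: harmonic maps of bounded energy have bounded derivatives by the Bochner formula, so after conjugation they subconverge in $C^1$ to a harmonic map which is equivariant for a limit representation. For (3) see \cite{KWZ}, or Lemma~\ref{lem:levi} below.

Call $\rho$ \emph{degenerate} if the Levi form $i\partial\bar\partial E_\rho$ vanishes, in all directions, at some point of $\Tt$.

\begin{prop}\label{prop:criterion}
Assume that the closure of the $\Mod$-orbit of $\rho$ contains no degenerate representation. Then $\rho$ satisfies conclusions (1) and (2) of Theorem~\ref{thm:main}.
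\end{prop}

The rest of this section proves the Proposition. The letter $c$ denotes positive constants whose value may change, and $h:=6g-6$.

\subsection{Teichm\"uller Geodesics}
Let $\MF$ be the space of nonzero measured foliations. The Thurston measure $m$ on $\MF$ is $\Mod$-invariant and homogeneous of degree $h$. A nonzero holomorphic quadratic differential $\phi$ on $X\in\Tt$ has a horizontal foliation $\eta$ and a vertical foliation $\lambda$. We use the following facts.

The map $\phi\mapsto(X,\eta)$ is a homeomorphism onto $\Tt\times\MF$ \cite{HM}. The map $\phi\mapsto(\eta,\lambda)$ is a homeomorphism onto an open subset of full measure in $\MF\times\MF$ \cite{GM}, and it takes the Lebesgue measure class to that of $m\times m$ \cite{Masur}. Write $X=X(\eta,\lambda)$. This point does not change when both foliations are multiplied by the same factor. Extremal lengths and intersection numbers satisfy
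\begin{equation}\label{eq:ext}
\Ext_X(\eta)=\Ext_X(\lambda)=i(\eta,\lambda)\qquad\text{for }X=X(\eta,\lambda),
\end{equation}
and the unit speed geodesic determined by $\phi$ is $t\mapsto X(\eta,e^{2t}\lambda)$. For arbitrary arguments one has \cite{Kerckhoff,Minsky}
\begin{equation}\label{eq:km}
\Ext_Y\leq e^{2d(X,Y)}\Ext_X,\qquad i(\lambda,\lambda')^2\leq\Ext_X(\lambda)\Ext_X(\lambda').
\end{equation}

Let $\Qq^1$ be the space of unit area differentials over $\Tt$. The geodesic flow on $\Qq^1/\Mod$ is ergodic for a finite measure in the Lebesgue class, which is also invariant under $\phi\mapsto e^{i\theta}\phi$ \cite{Masur,Veech}. ``Almost every geodesic'' refers to this measure class. Almost every $\lambda$ is uniquely ergodic, and then $i(\lambda,\lambda')=0$ implies that $\lambda'$ is proportional to $\lambda$. Almost every $\eta$ is \emph{generic}, by which we mean that it has only three-pronged singularities and no saddle connection.

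For fixed $\eta$, the map $\lambda\mapsto X(\eta,\lambda)$ is a homeomorphism from an open subset of $\MF$ onto $\Tt$. Let $m_\eta$ be the image of $m$ under this map. Then $\psi_*m_\eta=m_{\psi\eta}$ and $m_{a\eta}=a^hm_\eta$ for $a>0$.

\begin{lemma}\label{lem:measures}
\begin{enumerate}
\item If $d(X_0,X(\eta,\lambda))\leq R$, then $\Ext_{X_0}(\lambda)\leq e^{4R}\Ext_{X_0}(\eta)$. In particular, for fixed $\eta$ the ball of radius $R$ about $X_0$ has $m_\eta$-measure at most $c\,e^{2hR}$.
\item The measure $m_\eta$ depends weakly continuously on $\eta$. If $B\subset\Tt$ has nonempty interior, then $m_\eta(B)\geq c^{-1}\Ext_{X_0}(\eta)^{h/2}$ for all $\eta$.
\item If $\eta$ is generic, $m_\eta$ is absolutely continuous with respect to Lebesgue measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $Y=X(\eta,\lambda)$, \eqref{eq:ext} and \eqref{eq:km} give
\[
\Ext_{X_0}(\lambda)\leq e^{2R}\Ext_Y(\lambda)=e^{2R}\Ext_Y(\eta)\leq e^{4R}\Ext_{X_0}(\eta).
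\]
Extremal length is homogeneous of degree two, whence the bound on the measure.

(2) Let $u$ be continuous with compact support on $\Tt$. The function $u(X(\eta,\lambda))$, extended by zero, is continuous on $\MF\times\MF$ and its support is proper over the first factor, because $\lambda$ is a continuous function of $(X,\eta)$. So $\int u\,dm_\eta$ is continuous in $\eta$. The measures $m_\eta$ are positive on open sets, so the lower bound follows from homogeneity and the compactness of $\{\Ext_{X_0}=1\}$.

(3) The differentials with horizontal foliation $\eta$ all have simple zeros. In period coordinates they form a submanifold on which the imaginary parts of the periods are constant, and the real parts are local coordinates in which $m$ is Lebesgue measure \cite{Masur,ABEM}. The projection of this submanifold to $\Tt$ is real analytic and bijective, so its Jacobian is nonzero almost everywhere.
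\end{proof}

\subsection{Escape of the Energy}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We first prove (2). The geodesics determined by the differentials $e^{i\theta}\phi$ are the radii of a holomorphic disc in $\Tt$, and $-1/(1+E_\rho)$ is a bounded subharmonic function on this disc. By Littlewood's theorem \cite{Littlewood} it has a limit along almost every radius. Hence $E_\rho$ has a limit in $[0,\infty]$ along almost every geodesic. Suppose that this limit is finite on a set of positive measure. We will find a degenerate representation in the orbit closure.

\smallskip
\emph{Step 1: a set of good directions.} Choose a compact set $\Kk\subset\Qq^1$ of positive measure whose elements have generic horizontal foliation. Choose a compact set $B\subset\Tt$ with nonempty interior which contains the projection of $\Kk$. By ergodicity, almost every orbit of the flow spends the same positive proportion of its time in $\Mod\cdot\Kk$.

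By the theorems of Fubini and Egorov there are $\eta\in\MF$ and a compact set $A\subset\MF$ of uniquely ergodic foliations, with $m(A)>0$, such that:
\begin{itemize}
\item $E_\rho(X(\eta,e^{2t}\lambda))$ converges uniformly for $\lambda\in A$ to a finite, hence continuous, function $f(\lambda)$;
\item for $\lambda\in A$, the unit area differential $\phi_t(\lambda)$ with foliations proportional to $(\eta,e^{2t}\lambda)$ spends that proportion of time in $\Mod\cdot\Kk$.
\end{itemize}
Proportional elements of $A$ define the same geodesic, so $f$ takes the same value on them. Averaging over $t$, we find $t_n\to\infty$ such that the compact sets
\[
A_n:=\{\lambda\in A\,|\,\phi_{t_n}(\lambda)\in\Mod\cdot\Kk\}
\]
satisfy $m(A_n)\geq c^{-1}$.

\smallskip
\emph{Step 2: a well filled translate of $B$.} Let
\[
Y_n:=\{X(\eta,e^{2t_n}\lambda)\,|\,\lambda\in A_n\},\qquad\text{so that}\quad m_\eta(Y_n)\geq c^{-1}e^{2ht_n}.
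\]
The set $Y_n$ is covered by translates $\psi B$. The translates which meet $Y_n$ lie within distance $t_n+c$ of $X_0$, and they overlap with bounded multiplicity because $\Mod$ acts properly on $\Tt$. By Lemma~\ref{lem:measures}(1) the sum of their $m_\eta$-measures is at most $c\,e^{2ht_n}$. Hence there is $\psi_n\in\Mod$ with
\[
m_\eta(Y_n\cap\psi_nB)\geq c^{-1}m_\eta(\psi_nB)>0 .
\]

We claim that the oscillation of $E_\rho$ on $Y_n\cap\psi_nB$ tends to zero. Let $\lambda_n,\lambda_n'\in A_n$ give two points of this set. These points are a bounded distance apart. By \eqref{eq:ext} and \eqref{eq:km}, both $\lambda_n$ and $\lambda_n'$ have extremal length at most $c\,e^{-2t_n}$ at either point, so $i(\lambda_n,\lambda'_n)\to0$. By unique ergodicity, the limits of $\lambda_n$ and $\lambda'_n$ along any common convergent subsequence are proportional. Hence $f(\lambda_n)-f(\lambda_n')\to0$, and the claim follows from uniform convergence.

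\smallskip
\emph{Step 3: passage to the limit.} Put $\rho_n:=\psi_n^{-1}\rho$ and $Z_n:=\psi_n^{-1}Y_n\cap B$. Pick $\lambda\in A_n$ giving a point of $Y_n\cap\psi_nB$, and let $\eta_n$ be the horizontal foliation of $\psi_n^{-1}\phi_{t_n}(\lambda)$. It is a multiple of $\psi_n^{-1}\eta$, so
\[
m_{\eta_n}(Z_n)\geq c^{-1}m_{\eta_n}(B).
\]
The part of $\Mod\cdot\Kk$ lying over $B$ is compact, and $E_{\rho_n}$ is uniformly bounded on $B$. By Lemma~\ref{lem:energy} we can pass to a subsequence along which
\begin{itemize}
\item $\eta_n$ converges to a generic foliation $\eta_\infty$;
\item $\rho_n$ converges to some $\rho_\infty$, and $E_{\rho_n}\to E_{\rho_\infty}$ uniformly on $B$;
\item $Z_n$ converges in the Hausdorff topology to a compact set $Z$.
\end{itemize}
By Step 2, $E_{\rho_\infty}$ is constant on $Z$. By weak continuity, every compact neighborhood of $Z$ has $m_{\eta_\infty}$-measure at least $c^{-1}m_{\eta_\infty}(\operatorname{int}B)$. So $m_{\eta_\infty}(Z)>0$, and by Lemma~\ref{lem:measures}(3) the set $Z$ has positive Lebesgue measure.

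The gradient of a smooth function vanishes almost everywhere on each of its level sets. Applying this twice, we see that all second derivatives of $E_{\rho_\infty}$ vanish almost everywhere on $Z$. Thus $\rho_\infty$ is degenerate. This contradiction proves (2).

\smallskip
We now deduce (1). Let $B$ be the closed unit ball about $X_0$, let $S:=\{\Ext_{X_0}\leq1\}\subset\MF$, and let $P_R$ be the set of $\psi\in\Mod_R$ with $\psi^{-1}\rho\in C$. Since $\Mod_R$ is invariant under inversion, we have to show that $\#P_R=o(e^{hR})$.

By Lemma~\ref{lem:energy} there is $E_0$, independent of $R$, such that $E_\rho\leq E_0$ on $\psi B$ for all $\psi\in P_R$. If $\eta\in S$ and $X(\eta,\lambda)\in\psi B$, then $\lambda\in e^{2R+2}S$ by Lemma~\ref{lem:measures}(1). Therefore
\[
\sum_{\psi\in P_R}\int_Sm_\eta(\psi B)\,dm(\eta)\leq c\,e^{2hR}\,(m\times m)\bigl\{(\eta,\lambda)\in S^2\,\big|\,E_\rho(X(\eta,e^{2R+2}\lambda))\leq E_0\bigr\},
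\]
and the right side is $o(e^{2hR})$ by (2).

To bound each term from below, let $r=d(X_0,\psi X_0)$. The geodesic from $X_0$ to $\psi X_0$ provides $\lambda$ with $\Ext_{X_0}(\lambda)=1$ and $\Ext_{\psi X_0}(\lambda)=e^{-2r}$. By Lemma~\ref{lem:measures}(2) and \eqref{eq:km},
\[
m_\eta(\psi B)=m_{\psi^{-1}\eta}(B)\geq c^{-1}\Ext_{\psi X_0}(\eta)^{h/2}\geq c^{-1}e^{hr}\,i(\eta,\lambda)^h .
\]
The integral of $i(\cdot,\lambda)^h$ over $S$ is positive and continuous in $\lambda$, so it is bounded below on $\{\Ext_{X_0}=1\}$. Hence the term of $\psi$ is at least $c^{-1}e^{hr}$. It follows that $\#(P_R\setminus P_{R-1})=o(e^{hR})$, and summing over shells gives (1).
\end{proof}

\section{Representations into the Pseudo-Unitary Group}\label{sec:upq}

The flat bundle of a representation $\rho:\G\to\U(p,q)$ splits as an orthogonal sum $V\oplus W$ of a positive subbundle of rank $p$ and a negative subbundle of rank $q$. We have $\deg W=-\deg V$, and $\tau(\rho)=|\deg V|/((g-1)\min(p,q))$ when $pq\neq 0$. The energy $E_\rho$ is that of a harmonic metric on the flat bundle. This section is devoted to the following statement.

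\begin{prop}\label{prop:upq}
If $\rho:\G\to\U(p,q)$ is semisimple and degenerate, then
\[
\tau(\rho)\leq\min\left\{\frac{2}{3g-1},\ \frac{2}{3g-2}\cdot\frac{\max(p,q)}{p+q}\right\}.
\]
\end{prop}

Let us first explain how it implies the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\tau$ is constant on the closure of an orbit. By Proposition~\ref{prop:criterion} it is enough to show that a degenerate $\rho\in\rep(\G,G)$ does not exceed the stated thresholds.

An irreducible representation of the Lie algebra $\mathfrak g$ with an invariant Hermitian form of signature $(p,q)$ defines a homomorphism $G\to\PU(p,q)$. Lift the images under $\rho$ of standard generators of $\G$ to $\U(p,q)$. The product of their commutators is a scalar $\zeta$ with $\zeta^N=1$, where $N=p+q$. Choose two unitary $N\times N$ matrices with commutator $\zeta^{-1}$. Tensor the first pair of generators with them, and the other generators with the identity. This defines a representation $\hat\rho:\G\to\U(Np,Nq)$.

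The induced map of symmetric spaces is a totally geodesic homothety. So $\hat\rho$ is semisimple, $E_{\hat\rho}$ is a positive multiple of $E_\rho$, and $\hat\rho$ is degenerate. Invariant two-forms on $\Xx$ are proportional, so $\tau(\hat\rho)=\kappa\,\tau(\rho)$ for a constant $\kappa$ which depends only on the representation of $\mathfrak g$.

We compute $\kappa$ on the diagonal of a maximal polydisc. If $H$ is the semisimple element of the corresponding $\mathfrak{sl}_2$-triple, taken in the complexified maximal compact subalgebra $\mathfrak k_\CC$, then $\kappa=|\tr(H|_V)|/\min(p,q)$. Let $z$ be the central element of $\mathfrak k_\CC$ which acts by $1$ on the holomorphic tangent space of $\Xx$. The Hermitian form is definite on the eigenspaces of $z$, with alternating signs. Moreover $H$ is congruent to $(p_\Xx\rk\Xx/\dim_\CC\Xx)\,z$ modulo $[\mathfrak k_\CC,\mathfrak k_\CC]$, and this factor equals $2$ for domains of tube type. We obtain:
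\[
\begin{array}{l|l|l|l}
\mathfrak g&\text{representation}&(p,q)&\kappa\\ \hline
\mathfrak{su}(p,q)&\text{standard}&(p,q)&1\\
\mathfrak{sp}(2n,\RR),\ \mathfrak{so}^*(4n)&\text{standard}&p=q&1\\
\mathfrak{so}(2,n)&\text{spin or half-spin}&p=q&1\\
\mathfrak{so}^*(4n+2),\ n\geq2&\text{standard}&p=q&2n/(2n+1)\\
\mathfrak e_{7(-25)}&\text{dimension }56&(28,28)&6/7\\
\mathfrak e_{6(-14)}&\text{dimension }27&(16,11)&8/11
\end{array}
\]
For $\mathfrak e_7$ the eigenvalues of $z$ are $\frac32,\frac12,-\frac12,-\frac32$, with multiplicities $1,27,27,1$. For $\mathfrak e_6$ they are $\frac43,\frac13,-\frac23$, with multiplicities $1,16,10$, and the factor is $\frac32$.

For $\mathfrak{su}(p,q)$, Proposition~\ref{prop:upq} gives $\tau(\rho)\leq2/(3g-1)$. When $p=q$ it gives $\tau(\rho)\leq1/(\kappa(3g-2))$. This proves the last sentence of the theorem, and it is at most $2/(3g-1)$ because $\kappa\geq4/5$. For $\mathfrak e_6$ it gives $\tau(\rho)\leq44/(27(3g-2))$, which is at most $2/(3g-1)$ if $g\geq3$. If $g=2$, then $\T_{max}=24$ and $\T$ is an integer, so $\tau(\rho)\leq11/27$ implies $\tau(\rho)\leq9/24<2/5$.
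\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
For the first statement take $C$ to be the orbit closure. For the second, let $\nu$ be an invariant probability measure and $C$ a compact set on which \eqref{eq:threshold} holds. The integral with respect to $\nu$ of the ratio in Theorem~\ref{thm:main}(1) equals $\nu(C)$ for every $R$. The ratio tends to zero for every $\rho$, so $\nu(C)=0$.
\end{proof}

\subsection{The Levi Form}
Let $\mathcal C\to\Tt$ be the universal curve. A semisimple representation $\rho:\G\to\mathrm{GL}(N,\CC)$ defines a flat bundle on $\mathcal C$. On an irreducible summand, the harmonic metric over a fibre is unique up to a constant, and by the implicit function theorem it can be chosen to depend smoothly on the fibre \cite{Corlette,EL81,CTW}. So the flat bundle carries a smooth metric which is harmonic on each fibre, and $E_\rho$ is smooth.

Write the flat connection as $\nabla+\theta+\theta^*$, where $\nabla=\nabla'+\nabla''$ is unitary and $\theta$ has type $(1,0)$. Restrict everything to the family over a holomorphic disc in $\Tt$ with coordinate $s$, and let $(z,s)$ be local holomorphic coordinates on the total space. Write $\theta=a\,dz+b\,ds$. Harmonicity on the fibres means $\nabla_{\bar z}a=0$. Up to a constant factor, $E=E_\rho$ is the integral over the fibres of $\varepsilon:=i\tr(\theta\wedge\theta^*)$.

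\begin{lemma}[cf.\ \cite{Toledo,KWZ,Tosic}]\label{lem:levi}
We have
\[
E_{s\bar s}=2\int_X\bigl(|\nabla_{\bar z}b|^2+|[a,b]|^2\bigr)\,i\,dz\wedge d\bar z
\qquad\text{and}\qquad 2|E_s|^2\leq E\,E_{s\bar s}.
\]
\end{lemma}

\begin{proof}
Flatness gives
\[
\nabla'\theta=0,\qquad\nabla''\theta^*=0,\qquad\nabla''\theta=-\nabla'\theta^*,\qquad F_\nabla^{1,1}=-\theta\wedge\theta^*-\theta^*\wedge\theta .
\]
Hence $\nabla'\nabla''\theta=[F^{1,1}_\nabla,\theta]=\theta\wedge\theta\wedge\theta^*-\theta^*\wedge\theta\wedge\theta$, and
\begin{align*}
\bar\partial\varepsilon&=i\tr(\nabla''\theta\wedge\theta^*),\\
i\partial\bar\partial\varepsilon&=\tr(\nabla''\theta\wedge\nabla''\theta)-2\tr(\theta\wedge\theta\wedge\theta^*\wedge\theta^*).
\end{align*}
The third flatness equation gives $\nabla_{\bar s}a=(\nabla_{\bar z}b)^*$. Together with $\nabla_{\bar z}a=0$ this yields
\[
i\partial\bar\partial\varepsilon=2\bigl(|\nabla_{\bar z}b|^2+|[a,b]|^2\bigr)\,(i\,dz\wedge d\bar z)\wedge(i\,ds\wedge d\bar s).
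\]
Integration over the fibres commutes with $\partial$ and $\bar\partial$. We obtain the formula for $E_{s\bar s}$, as well as
\[
E=\int_X|a|^2\,i\,dz\wedge d\bar z,\qquad E_{\bar s}=\int_X\tr\bigl((\nabla_{\bar z}b)^*a^*\bigr)\,i\,dz\wedge d\bar z .
\]
The inequality now follows from Cauchy--Schwarz.
\end{proof}

Applied to $\hat\rho$, this proves Lemma~\ref{lem:energy}(3).

For $X\in\Tt$ let $\Omega$ be the restriction of the cotangent bundle of $\mathcal C$ to the fibre $X$. It has rank $3g-2$ and degree $2g-2$, and it surjects onto the canonical bundle $K$ of $X$.

Suppose that $\rho$ is irreducible and takes values in $\U(p,q)$. The harmonic metrics can then be taken compatible with the Hermitian form. So $\nabla$ preserves an orthogonal splitting $V\oplus W$, and $\theta$ exchanges the two summands \cite{BGG}. Along $X$, regard $\theta$ as a section $\Theta$ of $\End(V\oplus W)\otimes\Omega$, and let $\Phi$ be its image in $\End(V\oplus W)\otimes K$. With the holomorphic structure $\nabla''$, the pair $(V\oplus W,\Phi)$ is a stable Higgs bundle of degree zero on $X$ \cite{Hitchin,Simpson}.

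\begin{lemma}\label{lem:extension}
If the Levi form of $E_\rho$ vanishes at $X$, then $\Theta$ is holomorphic on $X$ and $\Theta\wedge\Theta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:levi}, applied to all discs through $X$, the section $\Theta$ is holomorphic and each of its components commutes with $\Phi$. Let $v,w$ be tangent vectors to $\Tt$ at $X$, and choose local holomorphic lifts $\tilde v,\tilde w$ to sections of $\Omega^*$. Changing a lift changes $\Theta(\tilde v)$ by a multiple of $\Phi$. So $[\Theta(\tilde v),\Theta(\tilde w)]$ does not depend on the lifts. It is therefore a global holomorphic endomorphism commuting with $\Phi$. By stability it is a scalar, and it is traceless, so it vanishes.
\end{proof}

\subsection{The Cotangent Bundle of the Universal Curve}
The slope of $\Omega$ is
\[
\mu:=\frac{2g-2}{3g-2},
\]
which is much smaller than $\deg K$. The next lemma is what allows us to replace $\deg K$ by $\mu$. The bundle $\Omega$ is a twist of a restricted Picard bundle, and the stability of such bundles is studied in \cite{EinL}. We give a direct proof.

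\begin{lemma}\label{lem:omega}
The vector bundle $\Omega$ is semistable.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
0\to T_X\to\Omega^*\to H^1(X,T_X)\otimes\Oo_X\to0,
\]
whose connecting homomorphism is the Kodaira--Spencer isomorphism. Let $Q$ be a quotient bundle of $\Omega^*$ of rank $k$. We must show that $\deg Q\geq-k\mu$, and may assume $\deg Q<0$.

The map $T_X\to Q$ is nonzero, since otherwise $Q$ would be globally generated. The saturation of its image is $T_X(D)$ for an effective divisor $D$. The bundle $Q':=Q/T_X(D)$ is a quotient of $H^1(X,T_X)\otimes\Oo_X$. So it is globally generated and $\deg Q'\geq0$. Choosing $k-1$ sections which generate $Q'$ generically, we see that
\[
h^0(Q')\leq k-1+\deg Q'.
\]
On the other hand, by naturality of connecting homomorphisms the composition
\[
H^1(X,T_X)\to H^0(X,Q')\to H^1(X,T_X(D))
\]
is induced by the inclusion $T_X\subset T_X(D)$. Its kernel has dimension at most $\deg D$, so $h^0(Q')\geq3g-3-\deg D$.

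With $e:=\deg D+\deg Q'$ we have shown that $k\geq3g-2-e$, while $\deg Q=-(2g-2-e)$ and $0\leq e<2g-2$. Therefore
\[
-\frac{\deg Q}{k}\leq\frac{2g-2-e}{3g-2-e}\leq\mu.\qedhere
\]
\end{proof}

\subsection{Kronecker Modules}
A \emph{Kronecker module} over a field consists of two vector spaces $A,B$ and $n$ linear maps $A\to B$. A submodule is a pair of subspaces $(A',B')$ such that all the maps send $A'$ into $B'$. The \emph{slope} of a nonzero module is $\dim A/(\dim A+\dim B)$, and the module is \emph{semistable} if no nonzero submodule has larger slope. Every module has a unique Harder--Narasimhan filtration, with semistable quotients of strictly decreasing slopes. This filtration is preserved by all endomorphisms of the module.

We apply this with $n=3g-2$ and the function field $F=\CC(X)$. A holomorphic map $\gamma:A\to B\otimes\Omega$ of vector bundles on $X$ defines a Kronecker module over $F$, with maps $\gamma_v$ indexed linearly by the rational sections $v$ of $\Omega^*$. Semistability is always understood over the algebraic closure $\bar F$. By uniqueness, the Harder--Narasimhan filtration is Galois invariant, hence defined over $F$.

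\begin{lemma}\label{lem:piece}
Let $A,B$ be vector bundles of ranks $a,b$, and let $\gamma:A\to B\otimes\Omega$ define a semistable Kronecker module. Then
\[
\deg A-\frac{a}{a+b}(\deg A+\deg B)\leq\mu\,\frac{ab}{a+b},\qquad\frac{ab}{a+b}\leq\frac{n}{n+1}\min(a,b).
\]
\end{lemma}

\begin{proof}
Both statements are trivial if $ab=0$, so assume $a,b>0$. By semistability the maps $\gamma_v$ have no common kernel, and their images span $B$ generically. So $a\leq nb$ and $b\leq na$, which gives the second inequality.

The first inequality is equivalent to
\begin{equation}\label{eq:slopes}
\frac{\deg A}{a}-\frac{\deg B}{b}\leq\mu .
\end{equation}
By King's theorem \cite{King}, some $\mathrm{SL}_a\times\mathrm{SL}_b$-invariant homogeneous polynomial on $\Hom(\CC^a,\CC^b\otimes\CC^n)$, of some degree $k>0$, does not vanish on the module. Let $I$ be the space of all such invariants of degree $k$. Evaluation is an equivariant polynomial map from $\Hom(\CC^a,\CC^b\otimes\CC^n)$ to $I^*$.

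The groups $\mathrm{GL}_a$ and $\mathrm{GL}_b$ act on $I^*$ by $\det^{-k/a}$ and $\det^{k/b}$; in particular $a$ and $b$ divide $k$. As a representation of $\mathrm{GL}_n$, the space $I^*$ is polynomial of degree $k$, so it embeds in a sum of copies of $(\CC^n)^{\otimes k}$. Evaluating on $\gamma$ therefore gives a nonzero holomorphic map
\[
(\det A)^{k/a}\otimes(\det B)^{-k/b}\longrightarrow\Omega^{\otimes k}.
\]
Tensor products of semistable bundles on $X$ are semistable \cite{NS}. By Lemma~\ref{lem:omega} the target is thus semistable of slope $k\mu$, and \eqref{eq:slopes} follows.
\end{proof}

\subsection{The Bound on the Degree}
Set
\[
\ell(p,q):=\min\left\{\frac{pq}{p+q},\ \frac{n}{n+1}\min(p,q)\right\}.
\]
This function is symmetric, nonnegative, concave and homogeneous of degree one. In particular it is superadditive.

\begin{lemma}\label{lem:degree}
In the situation of Lemma~\ref{lem:extension}, $|\deg V|\leq\mu\,\ell(p,q)$.
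\end{lemma}

\begin{proof}
Since $V$ and $W$ play symmetric roles, it suffices to bound $\deg V$ from above. Let $\gamma:V\to W\otimes\Omega$ and $\beta:W\to V\otimes\Omega$ be the components of $\Theta$. Let
\[
0=(V_0,W_0)\subset(V_1,W_1)\subset\dots\subset(V_l,W_l)=(V,W)
\]
be the Harder--Narasimhan filtration of the Kronecker module of $\gamma$, with slopes $\sigma_1>\dots>\sigma_l\geq0$. We regard $V_j$ and $W_j$ as subbundles.

The key point is that this filtration, which is defined by $\gamma$ alone, is also invariant under $\beta$. The equation $\Theta\wedge\Theta=0$ says that $\beta_u\gamma_v=\beta_v\gamma_u$ and $\gamma_u\beta_v=\gamma_v\beta_u$ for all $u,v$. Hence
\[
\gamma_w(\beta_u\gamma_v)=\gamma_u\beta_w\gamma_v=(\gamma_u\beta_v)\gamma_w .
\]
So the pair $(\beta_u\gamma_v,\gamma_u\beta_v)$ is an endomorphism of the Kronecker module, and $\beta_u\gamma_v(V_j)\subset V_j$. If $j<l$, every nonzero quotient of $(V_j,W_j)$ has slope at least $\sigma_j>0$. Therefore $W_j$ is generically spanned by the subspaces $\gamma_v(V_j)$, and we conclude that $\beta_u(W_j)\subset V_j$.

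Thus $V_j\oplus W_j$ is invariant under $\Theta$, and in particular under $\Phi$. By stability $d_j:=\deg(V_j\oplus W_j)\leq0$, and $d_0=d_l=0$. Let $a_j,b_j$ be the ranks of $V_j/V_{j-1}$ and $W_j/W_{j-1}$. Lemma~\ref{lem:piece} gives
\[
\deg(V_j/V_{j-1})\leq\sigma_j(d_j-d_{j-1})+\mu\,\ell(a_j,b_j).
\]
Summing over $j$ and using superadditivity, we obtain
\[
\deg V\leq\sum_{j<l}(\sigma_j-\sigma_{j+1})\,d_j+\mu\,\ell(p,q)\leq\mu\,\ell(p,q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upq}]
Let the Levi form of $E_\rho$ vanish at $X$. The energy is the sum of the energies of the irreducible summands of $\rho$, and each of these is plurisubharmonic by Lemma~\ref{lem:levi}. So the Levi form of each summand vanishes at $X$.

The Hermitian form is either nondegenerate or zero on an irreducible subrepresentation $U$. If it is zero, choose an invariant complement $U'$ of $U^\perp$; then $U\oplus U'$ is nondegenerate and contains $U$ as an isotropic subspace of half the dimension. By induction, $\rho$ is an orthogonal sum of nondegenerate irreducible pieces and of pieces $U\oplus U'$ of this kind.

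For a piece of the second kind, the positive subbundle is isomorphic to the flat bundle $U$, so it has degree zero. For a piece of the first kind we apply Lemma~\ref{lem:degree}. By superadditivity, $|\deg V|\leq\mu\,\ell(p,q)$. Dividing by $(g-1)\min(p,q)$ and inserting $n=3g-2$ gives the Proposition.
\end{proof}

\section{Representations with Finite Orbit}\label{sec:examples}

Both examples rest on the following observation. A holomorphic equivariant map minimizes energy, and its energy is a fixed multiple of $|\T(\rho)|$. Suppose that $\rho$ admits such a map for every $X\in\Tt$. Then $\rho$ is reductive and $E_\rho$ is constant, so by Lemma~\ref{lem:energy} the orbit of $\rho$ is relatively compact.

\subsection{Symplectic Examples}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
We use the construction of Atiyah and Kodaira \cite{Atiyah,Kodaira}. Let $Y\to X$ be the homology cover modulo two, of degree $k=2^{2g}$, and let $Z\subset Y\times Y$ be the preimage of the diagonal of $X\times X$. All classes of positive degree in $H^*(X,\mathbb Z)$ become divisible by two on $Y$. By the K\"unneth formula the class of $Z$ is divisible by two, so $\Oo(Z)=L^2$ for some line bundle $L$.

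The divisor $Z$ is the disjoint union of the graphs of the $k$ deck transformations. Hence the double cover of $Y\times Y$ branched along $Z$ is a smooth family of curves over the second factor. The anti-invariant part of its first cohomology is a polarized integral variation of Hodge structure of weight one on $Y$. Its Hodge bundle is $\mathrm{pr}_{2*}(K_1\otimes L)$, where $K_1=\mathrm{pr}_1^*K_Y$. It has rank $k(g-1)+k/2$. We have $Z^2=-k^2(2g-2)$ and $Z\cdot K_1=k^2(2g-2)$. The higher direct image vanishes, so by Grothendieck--Riemann--Roch the degree of the Hodge bundle is
\[
\tfrac12\,L\cdot(L+K_1)=\tfrac14\,k^2(g-1).
\]

Push this variation forward to $X$. The degree is unchanged and the rank becomes $n=k^2(2g-1)/2$. The monodromy $\rho:\G\to\Sp(2n,\RR)$ therefore satisfies
\[
\tau(\rho)=\frac{k^2(g-1)/4}{n(g-1)}=\frac1{4g-2}.
\]
Since $\Tt$ is simply connected, $L$ can be chosen continuously in $X$. So the same $\rho$ has a holomorphic period map for every $X$, and its orbit is relatively compact. All traces of $\rho$ are integers, so only finitely many characters occur in the orbit. A character determines a reductive representation up to finitely many conjugacy classes, and thus the orbit is finite.
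\end{proof}

\subsection{Genus Two}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Write $X$ as the double cover of $\mathbb P^1$ branched at $x_1,\dots,x_6\in\CC$. For $x\neq x_1,\dots,x_6$ consider the multivalued form
\[
\omega_x=(z-x)^{-1/5}\prod_{j=1}^6(z-x_j)^{-3/10}\,dz .
\]
The seven weights add up to $2$. By Deligne and Mostow \cite{DM}, the corresponding twisted cohomology has a flat Hermitian form of signature $(1,4)$, and $\omega_x$ spans a positive line $V$. This line defines a multivalued holomorphic map from $\mathbb P^1\setminus\{x_1,\dots,x_6\}$ to the four-dimensional ball. The monodromy around $x_j$ is a complex reflection of angle $2\pi(1-\frac15-\frac3{10})=\pi$. It becomes trivial on $X$, so we obtain $\rho:\G\to\PU(4,1)$ and, by the Riemann extension theorem, an equivariant holomorphic map on $\widetilde X$.

The projective local system is defined over the whole space of configurations of seven points. Hence $\rho$ does not depend on $X\in\Tt$, and it is fixed by the finite index subgroup of $\Mod$ which fixes the Weierstrass points.

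It remains to compute $\tau(\rho)$. The norm $\int|\omega_x|^2$ is a positive continuous function of $x\in\CC$, asymptotic to a multiple of $|x|^{-2/5}$ at infinity. So the Chern form of $V$ has integral $1/5$ over $\mathbb P^1$ and $2/5$ over $X$. The tangent bundle of the ball pulls back to $\Hom(V,V^\perp)$, whose Chern form is $-5$ times that of $V$. Thus $|\T(\rho)|=2$, while $\T_{max}=5$.
\end{proof}

\end{document}
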